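\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmmain}{Theorem 4.1}
\newtheorem*{corcentral}{Corollary 3.4}

\title{Twisted Graph Products in Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which central extensions of graph products of surface groups and infinite cyclic groups embed in a mapping class group. An extension by $\mathbb Z$ embeds exactly when adjacent vertex groups have commuting preimages and the vertices of non-zero Euler number span a bipartite graph. Whenever an embedding exists, there is an undistorted one. The obstruction applies to arbitrary groups and is independent of the target surface. For instance, it shows that for $g\geq 12$ the universal central extension of $MCG(S_g)$ does not virtually embed in any mapping class group.
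\end{abstract}

\section{Introduction}

Let $S$ be a connected oriented surface of finite type with $\chi(S)<0$, and let $MCG(S)$ be its mapping class group. Which groups are subgroups of $MCG(S)$ for some $S$? The classical restrictions include the theorem of Birman--Lubotzky--McCarthy \cite{BLM} that solvable subgroups are virtually abelian. In the other direction, every right-angled Artin group (RAAG) occurs. Koberda \cite{Kob} produced these subgroups from large powers of mapping classes, Clay--Leininger--Mangahas \cite{CLM} produced undistorted ones, and Runnels \cite{Run} obtained both conclusions with an explicit exponent. We will use the following case.

\begin{theorem}[Koberda \cite{Kob}, Runnels \cite{Run}]\label{thm:KR}
Sufficiently large powers of the Dehn twists about finitely many distinct curves on a closed surface generate an undistorted RAAG. Its defining graph records which pairs of curves are disjoint.
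\end{theorem}

Every finite graph arises in this way. Kim--Koberda \cite{KK} showed that chromatic number obstructs embeddings of RAAGs when the surface is fixed, but their obstruction disappears as the genus grows.

The aim of this paper is to exhibit a coloring obstruction which persists in every genus, and to show that it is sharp. Let $\Gamma$ be a finite simplicial graph. To each vertex $v$ assign a group $G_v$, either $\mathbb Z$ or the fundamental group of a closed oriented surface of genus at least two. Let $Q$ be the graph product of the $G_v$. By a \textit{twisted graph product} we mean a central extension
\[
1\longrightarrow A\longrightarrow E\stackrel{\pi}{\longrightarrow}Q\longrightarrow 1,
\qquad A\cong\mathbb Z^k .
\]
Each preimage $E_v=\pi^{-1}(G_v)$ has an Euler element $e_v\in A$, defined in Section 2.3. The \textit{support} of a homomorphism $t:A\to\mathbb Z$ is the set of vertices $v$ with $t(e_v)\neq0$. We call $t$ \textit{bipartite} if its support spans a bipartite subgraph of $\Gamma$.

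\begin{thmmain}
For a twisted graph product $E$, the following are equivalent.
\begin{enumerate}
\item A finite-index subgroup of $E$ embeds in some mapping class group.
\item The groups $E_u$ and $E_v$ commute whenever $u$ and $v$ are adjacent, and every non-trivial element of $A$ has non-zero image under some bipartite homomorphism.
\item $E$ is isomorphic to an undistorted subgroup of the mapping class group of a closed surface.
\end{enumerate}
\end{thmmain}

For example, let $U$ be the fundamental group of the unit tangent bundle of a closed hyperbolic surface. The product of two copies of $U$ with their centers identified is a subgroup of a mapping class group, and the corresponding product of three copies is not. Nor is the group built from five copies commuting in the pattern of a pentagon, although any four of the five generate a group which embeds.

The obstruction itself, Theorem \ref{thm:obstruction}, concerns arbitrary groups. Here is one consequence.

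\begin{corcentral}
Let $g\geq12$. Every homomorphism from a finite-index subgroup of the universal central extension of $MCG(S_g)$ to a mapping class group kills a non-trivial central element.
\end{corcentral}

Several of the ideas are borrowed. Unit tangent bundle subgroups of mapping class groups were studied by Mess \cite{Mess}. The principle that a central product of commutators has a power which is a multitwist is due to Bridson \cite{Br1}; see also Aramayona--Souto \cite{AS}. Lemma \ref{lem:oneside} is a counterpart of the restrictions on commuting subgroups that arise for actions on the circle, as in Mann--Wolff \cite{MW}. The gluing in Lemma \ref{lem:realize} is an algebraic form of the familiar sum of surface bundles along sections. The wreath product construction in Section 4.2 is Bridson's \cite{Br2}.

These results fall short of the problem that motivated them, namely whether every Artin group embeds in a mapping class group. We have not found an Artin group to which the obstruction applies.

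Section 2 collects the facts we quote and describes twisted graph products. In Section 3 we divide the twisting about a curve between its two sides and deduce the obstruction. Section 4 contains the proof of Theorem \ref{thm:main} and three corollaries.

\section{Background}

\subsection{Distortion}

We write $|x|_G$ for word length in a finitely generated group $G$. For non-negative functions, $f\preceq g$ means that $f\leq Cg+C$ for some constant $C$. A finitely generated subgroup $H\leq G$ is \textit{undistorted} if $|x|_H\preceq|x|_G$ for $x\in H$. Finite-index subgroups are undistorted, and every homomorphism $\phi$ of finitely generated groups satisfies $|\phi(x)|\preceq|x|$.

\subsection{Surfaces and Reduction}

Surfaces may have punctures and boundary, and mapping classes fix the boundary pointwise. Attaching a twice-punctured disk to each boundary component induces an injection of mapping class groups \cite[Theorem 3.18]{FM}. So when proving that a group does not embed, we may assume that $S$ has no boundary. We make this assumption in the present subsection and in Section 3.

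A \textit{multicurve} is a possibly empty set of disjoint, pairwise non-isotopic essential simple closed curves. A \textit{multitwist} along it is a product of powers of the twists $T_c$ about its curves. We use the following standard facts, for which see \cite{BLM,Iv}. Let $MCG_3(S)$ be the kernel of the action on $H_1(S;\mathbb Z/3)$, a subgroup of finite index.

\begin{itemize}
\item[(F1)] If an element of $MCG_3(S)$ preserves a multicurve, then it preserves each curve, both sides of each curve, and each complementary component.
\item[(F2)] Every $f\in MCG_3(S)$ has a canonical reduction multicurve, which is preserved by the centralizer of $f$. On each complementary component, $f$ restricts to the identity or to a pseudo-Anosov. If every restriction is the identity, then $f$ is a multitwist.
\item[(F3)] The canonical reduction multicurve of a multitwist consists of the curves with non-zero exponent. The multitwist fixes no curve which crosses one of them.
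\item[(F4)] An infinite subgroup which preserves no non-empty multicurve contains a pseudo-Anosov. The centralizer of a pseudo-Anosov is virtually cyclic.
\item[(F5)] Solvable subgroups are virtually abelian.
\end{itemize}

We also need the cutting and capping homomorphisms \cite[Section 3.6]{FM}. Given a multicurve $\sigma$, let $S_\sigma$ be the surface with boundary obtained by cutting along $\sigma$. Each $c\in\sigma$ yields two boundary components $c^+$ and $c^-$, its \textit{sides}. Let $MCG(S_\sigma)$ be the product of the groups $MCG(Y)$ over the components $Y$ of $S_\sigma$. Let $G_\sigma\leq MCG(S)$ be the subgroup preserving each curve of $\sigma$ and each side.

\begin{itemize}
\item[(F6)] Gluing gives a surjection $MCG(S_\sigma)\to G_\sigma$. It sends both $T_{c^+}$ and $T_{c^-}$ to $T_c$, and its kernel is generated by the central elements $T_{c^+}T_{c^-}^{-1}$.
\item[(F7)] Let $Y^\circ$ denote the interior of a component $Y$. The kernel of $MCG(Y)\to MCG(Y^\circ)$ is generated by the boundary twists. These maps induce restriction homomorphisms $G_\sigma\to MCG(Y^\circ)$.
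\item[(F8)] In $S$ or in a component $Y$, the twists about the curves of a multicurve together with the boundary twists form a basis of a free abelian group.
\end{itemize}

Finally, we record two consequences of the Masur--Minsky distance formula \cite{MM}; see \cite[Lemma 2.1]{BM} and \cite{FLM}.

\begin{itemize}
\item[(F9)] The group $G_\sigma$ is undistorted in $MCG(S)$, and so is the group of multitwists along $\sigma$.
\end{itemize}

\subsection{Graph Products and Central Extensions}

The \textit{graph product} $Q$ is the quotient of the free product of the $G_v$ in which adjacent vertex groups are made to commute. It is a RAAG when every $G_v$ is $\mathbb Z$.

Suppose $G_v$ is a surface group. Choose standard generators compatible with the orientation, and lift them to elements $a_1,b_1,\ldots,a_g,b_g$ of $E_v$. The \textit{Euler element} is
\[
e_v=[a_1,b_1]\cdots[a_g,b_g]\in A .
\]
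Up to a fixed sign convention, it is the value of the extension class on the fundamental class. In particular, restricting the extension to a subgroup of index $N$ replaces $e_v$ by $e_v^N$. The group $E_v$ is presented by adjoining the $a_i,b_i$ to $A$, declaring $A$ central, and imposing the displayed relation. When $G_v=\mathbb Z$, we have $E_v\cong A\times\mathbb Z$ and we set $e_v=1$.

Call the extension \textit{commuting} if $E_u$ and $E_v$ commute for all adjacent $u,v$.

\begin{lemma}\label{lem:presentation}
A commuting extension $E$ is obtained from the amalgam of the $E_v$ over $A$ by imposing $[E_u,E_v]=1$ for adjacent $u,v$. Every choice of Euler elements at the surface vertices is realized by a commuting extension.
\end{lemma}

\begin{proof}
The group $P$ just described maps to $E$. The image of $A$ in $P$ is central, has quotient $Q$, and injects into $E$. Hence $P\to E$ is an isomorphism.

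Given the elements $e_v$, form the groups $E_v$, take their direct product, and identify all the copies of $A$. The result is a central extension of $\prod_vG_v$ by $A$. Its pullback along $Q\to\prod_vG_v$ is the required extension.
\end{proof}

The untwisted case of our theorem follows from known results, in the following form.

\begin{lemma}\label{lem:untwisted}
There are a compact surface $R$ with one boundary component and a homomorphism $\rho:Q\to MCG(R)$ with the following property. If $\widehat R$ is obtained by capping $R$ with a disk, then $\widehat R$ has genus at least two, and the induced map $\widehat\rho:Q\to MCG(\widehat R)$ is injective with undistorted image.
\end{lemma}

\begin{proof}
By Crisp--Wiest \cite{CW}, each $G_v$ is an undistorted subgroup of a RAAG. The graph product of these RAAGs over $\Gamma$ is a RAAG $A(\Lambda)$. By the normal form for graph products \cite{Gr}, reduced words of $Q$ remain reduced in $A(\Lambda)$, and the length of a reduced word is the sum of the lengths of its syllables. So $Q$ is an undistorted subgroup of $A(\Lambda)$.

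Realize $\Lambda$ as the disjointness graph of distinct curves on a closed surface $\widehat R$ of genus at least two, as in \cite{Kob}. Let $R$ be the complement of an open disk missing the curves. Large powers of the twists define a homomorphism $A(\Lambda)\to MCG(R)$, and Theorem \ref{thm:KR} applies to its composition with capping.
\end{proof}

\section{The Two Sides of a Curve}

\subsection{Twisting Numbers of Sides}

Fix a multicurve $\sigma$. A \textit{commutator expression} along $\sigma$ is an equation
\[
\mathbf w:\qquad [x_1,y_1]\cdots[x_m,y_m]=\prod_{c\in\sigma}T_c^{\,n_c}
\]
whose \textit{entries} $x_i,y_i$ lie in $G_\sigma\cap MCG_3(S)$.

Lift the entries to $MCG(S_\sigma)$ and form the corresponding product of commutators. The result does not depend on the lifts, since the kernel in (F6) is central. It has trivial image in every $MCG(Y^\circ)$. By (F7) and (F8), it can therefore be written uniquely as
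\[
\prod_s T_s^{\,\epsilon_s(\mathbf w)},
\]
where $s$ runs over the sides of the curves of $\sigma$. This defines integers $\epsilon_s(\mathbf w)$.

\begin{lemma}\label{lem:sum}
For each $c\in\sigma$ we have $n_c=\epsilon_{c^+}(\mathbf w)+\epsilon_{c^-}(\mathbf w)$. The numbers $\epsilon_{c^\pm}(\mathbf w)$ are unchanged if $\sigma$ is enlarged to a multicurve $\sigma'$ preserved by all the entries.
\end{lemma}

\begin{proof}
For the first claim, apply the gluing homomorphism and compare exponents using (F8).

For the second, the entries lie in $G_{\sigma'}$ by (F1). Regluing the curves of $\sigma'\setminus\sigma$ sends lifts in $MCG(S_{\sigma'})$ to lifts in $MCG(S_\sigma)$. It therefore sends the product of boundary twists computed for $\sigma'$ to the one computed for $\sigma$. Now compare exponents in each component of $S_\sigma$, again using (F8).
\end{proof}

\subsection{Commuting Subgroups}

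The key point is that two commuting groups cannot both contribute twisting on the same side.

\begin{lemma}\label{lem:oneside}
Let $\mathbf w$ and $\mathbf w'$ be commutator expressions along $\sigma$, and suppose that every entry of $\mathbf w$ commutes with every entry of $\mathbf w'$. Then for each side $s$,
\[
\epsilon_s(\mathbf w)=0\qquad\text{or}\qquad\epsilon_s(\mathbf w')=0 .
\]
\end{lemma}

\begin{proof}
Let $H$ and $K$ be the groups generated by the two sets of entries. By Lemma \ref{lem:sum}, we may enlarge $\sigma$ until it is maximal among multicurves preserved by $HK$. Let $Y$ be the component of $S_\sigma$ containing $s$, and let $\overline H,\overline K$ be the images of $H,K$ in $MCG(Y^\circ)$. By maximality, $\overline H\,\overline K$ preserves no non-empty multicurve of $Y^\circ$.

We claim that $\overline H$ or $\overline K$ is virtually cyclic, where finite groups are allowed. This is clear if their product is finite. Otherwise, by (F4), there is a pseudo-Anosov $hk$ with $h\in\overline H$ and $k\in\overline K$. As $h$ and $k$ commute, both centralize $hk$, and at least one has infinite order. Say $k$ does. The centralizer of $hk$ is virtually cyclic, so $k$ shares a non-trivial power with $hk$ and is itself pseudo-Anosov. The group $\overline H$ centralizes $k$, so it is virtually cyclic. This proves the claim.

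Assume then that $\overline H$ is virtually cyclic, so that $H^2(\overline H;\mathbb Q)=0$. Its preimage $\widetilde H$ in $MCG(Y)$ is a central extension of $\overline H$ by the group $\mathbb Z^b$ of boundary twists. Since the extension class is rationally trivial, the inclusion $\mathbb Z^b\to\mathbb Q^b$ extends to a homomorphism $\widetilde H\to\mathbb Q^b$. Hence $\mathbb Z^b$ meets $[\widetilde H,\widetilde H]$ trivially. The $Y$-coordinate of the product defining the numbers $\epsilon_s(\mathbf w)$ lies in this intersection, so $\epsilon_s(\mathbf w)=0$.
\end{proof}

\subsection{The Obstruction}

\begin{theorem}\label{thm:obstruction}
Let $G$ be a group with a central subgroup $A\cong\mathbb Z^k$. For each vertex $v$ of a graph $\Gamma$, let $H_v\leq G$ be a subgroup and let $e_v\in A\cap[H_v,H_v]$. Assume that $H_u$ and $H_v$ commute whenever $u$ and $v$ are adjacent.

Suppose that a finite-index subgroup $G'\leq G$ has a homomorphism $\phi$ to a mapping class group which is injective on $A\cap G'$. Then for each non-trivial $z\in A$ there is a homomorphism $t:A\to\mathbb Z$ such that $t(z)\neq0$ and the vertices with $t(e_v)\neq0$ span a bipartite subgraph.
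\end{theorem}

\begin{proof}
Shrinking $G'$, we may assume that $\phi(G')\leq MCG_3(S)$. Replacing $H_v$ by $H_vA$, we may assume that $A\leq H_v$. Put $H_v'=H_v\cap G'$, and let $d_v$ be its index in $H_v$.

Choose $m>0$ with $e_v^m\in H_v'$. The transfer homomorphism from $H_v$ to the abelianization of $H_v'$ sends the central element $e_v^m$ to the class of $e_v^{md_v}$. It also kills $[H_v,H_v]$. Thus the positive power $w_v=e_v^{md_v}$ lies in $[H_v',H_v']$.

Let $A_0$ be the subgroup generated by the $w_v$. If $z$ has infinite order in $A/A_0$, choose $t$ vanishing on $A_0$ with $t(z)\neq0$. Then every $t(e_v)$ is zero and we are done. So assume that $z^\ell\in A_0$ for some $\ell>0$.

We first show that each $\phi(w_v)$ is a multitwist. If not, then by (F2) it restricts to a pseudo-Anosov $f$ on some component of the complement of its canonical reduction multicurve. Since $w_v$ is central, $\phi(G')$ preserves this component, by (F1) and (F2). Its restriction $L$ to the component centralizes $f$, so $\langle f\rangle$ is a central subgroup of finite index in $L$. By Schur's theorem, $[L,L]$ is finite. But it contains $f$, a contradiction.

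Let $\sigma$ be the set of curves appearing with non-zero exponent in some $\phi(w_v)$. By centrality and (F1)--(F3), the group $\phi(G')$ fixes each of these curves and its sides. In particular each $\phi(w_u)$ fixes them all, so no two of them cross, by (F3). Thus $\sigma$ is a multicurve, $\phi(G')\leq G_\sigma$, and $\phi(A_0)$ consists of multitwists along $\sigma$.

As $\phi(z^\ell)\neq1$, some $c\in\sigma$ appears in it with non-zero exponent. The exponent of $T_c$ is a homomorphism $n_c:A_0\to\mathbb Z$. Extend it to a homomorphism $A\to\mathbb Q$ and clear denominators to obtain $t$. Then $t(z)\neq0$, and $t(e_v)\neq0$ exactly when $n_c(w_v)\neq0$.

For each $v$, choose a commutator expression $\mathbf w_v$ for $\phi(w_v)$ with entries in $\phi(H_v')$, and set
\[
V_+=\{v:\epsilon_{c^+}(\mathbf w_v)\neq0\},\qquad
V_-=\{v:\epsilon_{c^-}(\mathbf w_v)\neq0\}.
\]
By Lemma \ref{lem:sum}, every vertex with $t(e_v)\neq0$ lies in $V_+\cup V_-$. By Lemma \ref{lem:oneside}, neither set contains two adjacent vertices. So these vertices span a bipartite subgraph.
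\end{proof}

\begin{cor}\label{cor:central}
Let $g\geq12$. Every homomorphism from a finite-index subgroup of the universal central extension of $MCG(S_g)$ to a mapping class group kills a non-trivial central element.
\end{cor}

\begin{proof}
The kernel of the universal central extension is $A=H_2(MCG(S_g);\mathbb Z)\cong\mathbb Z$. Choose three disjoint subsurfaces $Y_1,Y_2,Y_3$ of the closed surface $S_g$, each of genus four with one boundary component. Each $MCG(Y_i)$ is perfect, and its second homology surjects onto $A$ by Harer stability; see \cite{Kor,Wahl}.

Let $H_i$ be the preimage of $MCG(Y_i)$. The surjectivity says that $A\leq[H_i,H_i]$. For $i\neq j$ and $y\in H_j$, the map $x\mapsto[x,y]$ induces a homomorphism $MCG(Y_i)\to A$, which is trivial because $MCG(Y_i)$ is perfect. So the $H_i$ commute pairwise.

Take $\Gamma$ to be a triangle and each $e_i$ to be a generator of $A$. Every non-zero $t$ is non-zero on all three $e_i$. By Theorem \ref{thm:obstruction}, no homomorphism from a finite-index subgroup $G'$ is injective on $A\cap G'$.
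\end{proof}

\section{The Proof of Theorem 4.1}

We now prove the classification.

\begin{theorem}\label{thm:main}
For a twisted graph product $E$, the following are equivalent.
\begin{enumerate}
\item A finite-index subgroup of $E$ embeds in some mapping class group.
\item The extension is commuting, and every non-trivial element of $A$ has non-zero image under some bipartite homomorphism.
\item $E$ is isomorphic to an undistorted subgroup of the mapping class group of a closed surface.
\end{enumerate}
\end{theorem}

Clearly (3) implies (1). We show that (1) implies (2), then construct an embedding from (2), and finally check that it is undistorted.

\subsection{Theorem 4.1 Part 1: Necessity}

Assume (1). Let $u,v$ be adjacent, and take $x\in E_u$ and $y\in E_v$. Then $[x,y]\in A$, so $\langle x,y\rangle$ is nilpotent. A finite-index subgroup of it embeds in a mapping class group, so it is virtually abelian by (F5). Hence for some $m>0$,
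\[
1=[x^m,y^m]=[x,y]^{m^2}.
\]
Since $A$ is torsion-free, $[x,y]=1$, and the extension is commuting. The rest of (2) is Theorem \ref{thm:obstruction} with $H_v=E_v$. \qed

\subsection{Theorem 4.1 Part 2: Embedding}

Assume (2). Let $Y_+$ and $Y_-$ be compact surfaces of genus three with two boundary components each. Glue one boundary component of $Y_+$ to one of $Y_-$. This gives an oriented surface $Y$ with two boundary components and a separating curve $c$. The groups $MCG(Y_\pm)$ are perfect \cite[Theorem 5.1]{Kor}, so there is an absolute constant $r$ such that $T_c$ is a product of $r$ commutators in each of them.

We first realize a single bipartite homomorphism by twisting about $c$.

\begin{lemma}\label{lem:realize}
Let $t:A\to\mathbb Z$ be bipartite, and let $N$ be a positive integer with $N\geq r|t(e_v)|$ for all $v$. There are a finite-index subgroup $E_t\leq E$ and a homomorphism $\theta_t:E_t\to MCG(Y)$ such that every $z\in A\cap E_t$ has $t(z)$ divisible by $N$ and
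\[
\theta_t(z)=T_c^{\,t(z)/N}.
\]
\end{lemma}

\begin{proof}
Write $n_v=t(e_v)$. Partition the support of $t$ into sets $V_+$ and $V_-$, neither containing two adjacent vertices. Define
\[
H_\pm=\Big\langle\, \zeta,\ a_{v,i},b_{v,i}\ (v\in V_\pm)\ \Big|\ \zeta\text{ is central},\ \prod_i[a_{v,i},b_{v,i}]=\zeta^{n_v}\Big\rangle ,
\]
where $i$ runs up to the genus $g_v$ of the surface at $v$. This is an amalgam of circle bundle groups over their common fiber. It is therefore a central extension, by $\langle\zeta\rangle\cong\mathbb Z$, of the free product $F_\pm$ of the $G_v$ with $v\in V_\pm$.

Let $H$ be the quotient of $H_+\times H_-$ identifying the two copies of $\zeta$. Define $E\to H$ as follows. Send $z\in A$ to $\zeta^{t(z)}$. Send the lifted generators at a vertex $v$ of the support to the $a_{v,i},b_{v,i}$, and send the lifted generators at all other vertices to $1$. The defining relations of each $E_v$ are satisfied. If $u,v$ are adjacent, then either one of $E_u,E_v$ has central image, or one maps into $H_+$ and the other into $H_-$. So this is a homomorphism by Lemma \ref{lem:presentation}.

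Next we find finite-index subgroups $H'_\pm\leq H_\pm$ meeting $\langle\zeta\rangle$ in $\langle\zeta^N\rangle$, with homomorphisms $H'_\pm\to MCG(Y_\pm)$ sending $\omega=\zeta^N$ to $T_c$. If $V_\pm$ is empty, take $H'_\pm=\langle\omega\rangle$. Otherwise choose a homomorphism $F_\pm\to\mathbb Z/N$ which is onto on every factor $G_v$. View $F_\pm$ as the fundamental group of a wedge of surfaces. The corresponding cover consists of one connected $N$-fold cover of each surface, all joined along the $N$ preimages of the base point. So the kernel $F'_\pm$ is the free product of a free group and of surface groups $G'_v$ of genus
\[
N(g_v-1)+1>r|n_v|.
\]

Lift to $H_\pm$ a basis of the free factor and standard generators $a'_{v,j},b'_{v,j}$ of each $G'_v$. By the multiplicativity of Euler elements, the lifts satisfy
\begin{equation}\label{eq:relation}
\prod_j[a'_{v,j},b'_{v,j}]=\zeta^{Nn_v}=\omega^{n_v}.
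\end{equation}
Let $H'_\pm$ be the abstract group generated by symbols for these lifts and a central element $\omega$, subject to the relations \eqref{eq:relation}. Its natural map to $H_\pm$ is injective on $\langle\omega\rangle$ and identifies $H'_\pm/\langle\omega\rangle$ with $F'_\pm$. Hence it is injective, and its image has finite index and meets $\langle\zeta\rangle$ in $\langle\omega\rangle$.

The element $T_c^{n_v}$ is a product of $r|n_v|$ commutators in $MCG(Y_\pm)$. Send the first $r|n_v|$ pairs $a'_{v,j},b'_{v,j}$ to the entries of such a product, send $\omega$ to $T_c$, and send the remaining generators to $1$. As $T_c$ is central in $MCG(Y_\pm)$, this defines the desired homomorphism.

The subgroup $H'_+H'_-$ has finite index in $H$ and meets $\langle\zeta\rangle$ in $\langle\omega\rangle$. It is the quotient of $H'_+\times H'_-$ identifying the two copies of $\omega$. Our two homomorphisms have commuting images in $MCG(Y)$ and agree on $\omega$, so they combine to a homomorphism $H'_+H'_-\to MCG(Y)$. Let $E_t$ be the preimage of $H'_+H'_-$ in $E$, and let $\theta_t$ be the composition.
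\end{proof}

By (2), the bipartite homomorphisms span $\mathrm{Hom}(A,\mathbb Q)$. Choose a basis $t_1,\ldots,t_k$ among them, and let $E_0$ be a finite-index normal subgroup of $E$ contained in every $E_{t_j}$. Take $R$ and $\rho$ from Lemma \ref{lem:untwisted}, and let $X$ be the disjoint union of $R$ and $k$ copies of $Y$. Define
\[
\Theta=(\rho\circ\pi,\theta_{t_1},\ldots,\theta_{t_k}):E_0\longrightarrow M=MCG(R)\times MCG(Y)^k .
\]
An element of the kernel lies in $A$ and is killed by every $t_j$, so $\Theta$ is injective.

It remains to pass from $E_0$ to $E$, and from $X$ to a closed surface. Put $D=E/E_0$. A choice of coset representatives, including the identity, gives the standard embedding $E\to E_0^D\rtimes D$. It sends $x\in E_0$ to the tuple of conjugates of $x$ by the representatives. Composing with $\Theta$ in each coordinate embeds $E$ in $M^D\rtimes D$.

Choose a closed connected surface of genus at least two on which $D$ acts freely and preserves orientation. Remove one $D$-orbit of disjoint open disks for each boundary component of $X$, and equivariantly attach copies $X_d$ of $X$, for $d\in D$. The result is a closed connected surface $S$ with an action of $D$. All the pieces have negative Euler characteristic, so the attaching curves form a multicurve $\sigma$.

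Extension by the identity and the action of $D$ define a homomorphism $M^D\rtimes D\to MCG(S)$. It is injective on $M^D$ by (F6) and (F8), since every curve of $\sigma$ has exactly one side in $\bigcup_dX_d$. An element with non-trivial image in $D$ permutes the curves of $\sigma$ non-trivially. So the homomorphism is injective, and we obtain an embedding
\[
\phi:E\longrightarrow MCG(S). \tag*{\qed}
\]

\subsection{Theorem 4.1 Part 3: Undistortion}

Write $\|\cdot\|$ for word length in $MCG(S)$. Since $E_0$ has finite index, it suffices to prove that $|x|_{E_0}\preceq\|\phi(x)\|$ for $x\in E_0$.

The group $\phi(E_0)$ lies in $G_\sigma$. Restricting to the copy of $R$ in $X_1$ and filling in the puncture gives a homomorphism $G_\sigma\to MCG(\widehat R)$, which sends $\phi(x)$ to $\widehat\rho(\pi(x))$. By Lemma \ref{lem:untwisted} and (F9),
\[
|\pi(x)|_Q\preceq|\widehat\rho(\pi(x))|_{MCG(\widehat R)}\preceq|\phi(x)|_{G_\sigma}\preceq\|\phi(x)\| .
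\]
The subgroup $\pi(E_0)$ has finite index in $Q$. Lifting a shortest word for $\pi(x)$ in this subgroup, we find $y\in E_0$ with $\pi(y)=\pi(x)$ and $|y|_{E_0}\preceq\|\phi(x)\|$. Then $z=xy^{-1}$ lies in $A\cap E_0$, and
\[
\|\phi(z)\|\leq\|\phi(x)\|+\|\phi(y)\|\preceq\|\phi(x)\| .
\]
By Lemma \ref{lem:realize} and the centrality of $A$, the map $\phi$ embeds $A\cap E_0$ in the group of multitwists along the copies of $c$. Every subgroup of a finitely generated abelian group is undistorted, so (F9) gives $|z|_{E_0}\preceq\|\phi(z)\|$. Therefore
\[
|x|_{E_0}\leq|z|_{E_0}+|y|_{E_0}\preceq\|\phi(x)\| ,
\]
which completes the proof of Theorem \ref{thm:main}. \qed

\medskip

We close with three corollaries. When $A=\mathbb Z$, all non-zero homomorphisms $t$ have the same support, and we get the statement in the abstract.

\begin{cor}
A commuting extension by $\mathbb Z$ embeds in a mapping class group if and only if the vertices with non-zero Euler number span a bipartite subgraph of $\Gamma$.
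\end{cor}

The second concerns principal torus bundles over products of surfaces. From here on we write $A$ additively.

\begin{cor}
Suppose that $\Gamma$ is complete and the extension is commuting. Then $E$ embeds in a mapping class group if and only if the space of rational linear relations among the $e_v$ has a basis whose members have pairwise disjoint supports.
\end{cor}

\begin{proof}
Let $W$ be the rational span of the vectors $(t(e_v))_v$, so that the space of relations is $W^\perp$. A subset of a complete graph spans a bipartite subgraph exactly when it has at most two vertices. Hence condition (2) says that $W$ is spanned by vectors with at most two non-zero entries.

Given such a spanning set, join $u$ to $v$ whenever $\{u,v\}$ is the support of one of its members. Then $W^\perp$ splits as a direct sum over the components of the resulting graph. Each summand has dimension at most one, because one coordinate determines the others. This gives the required basis.

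Conversely, suppose $W^\perp$ has a basis with disjoint supports. Then $W$ is spanned by the coordinate vectors outside these supports, together with vectors having two non-zero entries inside a single support.
\end{proof}

For general graphs, the criterion encodes satisfiability.

\begin{cor}
Given a finite graph $\Gamma$ and vectors $e_v\in\mathbb Z^k$, let $E$ be the corresponding commuting extension with all vertex groups of genus two. Deciding whether $E$ embeds in some mapping class group is NP-complete.
\end{cor}

\begin{proof}
A certificate is a list of $k$ vertex sets spanning bipartite subgraphs, such that the homomorphisms supported in these sets span $\mathrm{Hom}(A,\mathbb Q)$. It can be checked in polynomial time by linear algebra.

For hardness, take a 3-SAT formula with $m$ clauses. Let $\Gamma$ have a vertex $(j,i)$ for the $i$th literal of the $j$th clause, and one further vertex $0$. Join contradictory literals, and join $0$ to every other vertex. Let $A$ be free abelian on $e_0$ and the elements $e_{j,1},e_{j,2}$ for $1\leq j\leq m$, and put
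\[
e_{j,3}=e_0-e_{j,1}-e_{j,2}.
\]
The coordinate homomorphisms dual to the $e_{j,1}$ and $e_{j,2}$ have supports of size two, and their common kernel is generated by $e_0$. So $E$ embeds exactly when some bipartite $t$ has $t(e_0)\neq0$.

The support of such a $t$ contains $0$ and at least one literal from each clause. It contains no contradictory pair, since that pair would form a triangle with $0$. Hence the formula is satisfiable. Conversely, given a satisfying assignment, choose one true literal in each clause. There is a homomorphism $t$ equal to $1$ on $e_0$ and on the chosen literals, and to $0$ on the other literals. Its support spans a star, so it is bipartite.
\end{proof}

\end{document}
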